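\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\vc}{\boldsymbol c}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vp}{\boldsymbol p}
\newcommand{\vw}{\boldsymbol w}
\newcommand{\vr}{\boldsymbol r}
\newcommand{\vR}{\boldsymbol R}

\title[The stationary measure of the open KPZ equation for all parameters]{The Laplace transform of the stationary measure of the open KPZ equation without exceptional parameters}
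\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the finite-dimensional Laplace transform of the stationary measure of the open Kardar--Parisi--Zhang equation in terms of one absolutely convergent integral over a product of vertical lines. The formula holds for every interval length, all boundary parameters and all complex coefficients. It contains no residue terms, and it remains valid on the resonant hyperplanes where earlier formulas had to be interpreted as limits. Moving the contours gives a path decomposition for generic coefficients of arbitrary sign. As applications, we obtain the Laplace transform of the stationary measure of the open KPZ fixed point, and that of the log-gamma polymer on a strip on its whole domain of convergence.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The open Kardar--Parisi--Zhang (KPZ) equation on $[0,L]$ with boundary parameters $u,v\in\R$ is
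\[
\partial_tH=\tfrac12\partial_x^2H+\tfrac12(\partial_xH)^2+\xi,\qquad \partial_xH|_{x=0}=u,\quad \partial_xH|_{x=L}=-v,
\]
where $\xi$ is space-time white noise and solutions are taken in the Hopf--Cole sense \cite{CS}. By its stationary measure we mean the invariant law of $(H(t,x)-H(t,0))_{x\in[0,L]}$. Let $\omega$ be a Brownian motion started from $0$ with variance $1/2$ per unit length. The stationary measure is the law of the sum of a copy of $\omega$ and an independent process $\zeta^{(u,v)}$, whose law has density
\begin{equation}\label{eq:RN}
\frac1{K_{u,v}}\,e^{-2v\omega_L}\Big(\int_0^Le^{-2\omega_x}\dd x\Big)^{-(u+v)}
\end{equation}
with respect to the law of $\omega$.

In the fan region $u+v>0$, Corwin and Knizel \cite{CK} characterized the stationary measure by its Laplace transform, and \eqref{eq:RN} was derived from their formula in \cite{BLD,BKWW,BK}. Dunlap, Gu and Rosati \cite{DGR} proved \eqref{eq:RN} for all $u,v\in\R$, including the shock region $u+v<0$. Schmid and Yang \cite{SY} gave another proof, and uniqueness is due to Parekh \cite{Par}.

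\subsection{Finite-dimensional Laplace transform}
Fix $0=x_0<x_1<\dots<x_d=L$. For $(u,v,\vc)\in\C^{d+2}$ set
\begin{equation}\label{eq:Psi}
\Psi_{u,v}(\vx,\vc):=\E\bigg(\exp\Big(-\sum_{k=1}^dc_k\omega_{x_k}-2v\omega_L\Big)\Big(\int_0^Le^{-2\omega_x}\dd x\Big)^{-(u+v)}\bigg).
\end{equation}
The constant $K_{u,v}$ is the case $d=1$, $c_1=0$, and for real $u,v$ we have
\[
\E\exp\Big(-\sum_{k=1}^dc_k\zeta^{(u,v)}_{x_k}\Big)=\frac{\Psi_{u,v}(\vx,\vc)}{K_{u,v}}.
\]
Throughout, we write
\[
t_k:=x_k-x_{k-1},\qquad s_k:=c_k+\dots+c_d,\qquad u_k:=u-\frac{s_k}2,\qquad v_k:=v+\frac{s_k}2 .
\]
When $u_1,v_d,c_1,\dots,c_{d-1}>0$, the function $\Psi_{u,v}$ is an integral against continuous dual Hahn densities; see Appendix \ref{sec:fan}. The problem is to compute it for the other parameters.

Himwich and Wang \cite[Theorem 2.1]{HW} did so in part of the shock region, for $L=1$. They continued the fan-region formula analytically and organized the residues into a path decomposition. They assume
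\[
c_1,\dots,c_d>0,\qquad c_1+\dots+c_{d-1}<1,\qquad \re v_d>0,
\]
together with conditions that keep poles off the contours and away from each other.

The strongest earlier result is due to Ghosal, Matsui, Watanabe, Yang and Zhou \cite[Theorem 1.3]{GMWYZ}. They write $\Gamma(u+v)\Psi_{u,v}$ as an iterated Barnes integral along curves that separate strings of poles, where each curve may depend on the preceding integration variable. In our notation, their integral is defined when
\begin{equation}\label{eq:res}
2u_1,\quad 2v_1,\dots,2v_d,\quad c_1,\dots,c_{d-1},\quad u+v\quad\notin\ \Z_{\le0}.
\end{equation}
On the remaining hyperplanes, $\Psi_{u,v}$ is identified as the entire extension. These hyperplanes contain natural points, such as the line $v=0$ for the constant $K_{u,v}$ and, for $d\ge2$, the origin $\vc=0$ at which moments are computed. The same paper gives a finite residue expansion for generic real parameters with $c_1,\dots,c_{d-1}>0$, and treats nongeneric points as limits.

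Our main result, Theorem \ref{thm:main}, is a single formula for $\Psi_{u,v}(\vx,\vc)$ that is valid at every point of $\C^{d+2}$. The domain of integration is a product of $d$ fixed vertical lines, and one choice of lines serves for any given compact set of parameters. The integrand is built from ${}_3F_2$ series. Theorem \ref{thm:product} replaces it by a product of Gamma and sine functions unless one of $u+v,c_1,\dots,c_{d-1}$ is a \emph{positive} integer. For example, for all $u,v$ with $u+v<1$ and all large $R$,
\begin{equation}\label{eq:K}
K_{u,v}=\Gamma(1-u-v)\int_{R+\ii\R}\frac{\Gamma(w+u)\Gamma(w+v)}{\Gamma(w+1-u)\Gamma(w+1-v)}\,2we^{Lw^2}\frac{\dd w}{2\pi\ii}.
\end{equation}
Theorem \ref{thm:path} extends the path decomposition to generic complex coefficients of arbitrary sign.

The idea is as follows. The continuous dual Hahn weight $W(w)$ is even and has poles going off both to the left and to the right. Resonances occur when these two families pinch the contour. We write $W(w)=g(w)+g(-w)$, where $g$ has only the left family of poles. Against an even entire function, $W$ may be replaced by $g$, and the contour may then be moved as far to the right as we like, so that no pinching can occur. We show that each integration again produces an even entire function, so the step can be iterated.

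\begin{remark}
The ingredients have classical origins. The case $d=1$ of Theorem \ref{thm:product}, and thus \eqref{eq:K}, follows by Laplace inversion in $L$ from Yor's beta--gamma identity for the exponential functional at an exponential time; see \cite{MY}. Splitting a Plancherel weight and shifting the contour is a standard device of harmonic analysis, and nested contours are familiar from \cite{BC}. Series of type ${}_3F_2$ arise as Stieltjes transforms of continuous dual Hahn measures in \cite{ILV}. Identity \eqref{eq:three} below is a case of a three-term relation between such series; see \cite[Section 2.4]{AAR}. What is new here is the multipoint formula and its range of validity.
\end{remark}

\subsection{Two related models}
In \cite[Theorem 4.1]{HW}, the formula was used to identify the limit of the stationary open weakly asymmetric exclusion process. Convergence of all exponential moments has since been proved in \cite[Theorem 4.8]{GMWYZ}, so we do not return to that model. We treat instead the two models discussed in \cite[Remarks 1.1 and 1.2]{HW}.

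The first is the open KPZ fixed point. Because our contours are fixed, its Laplace transform follows from Theorem \ref{thm:product} by dominated convergence. The second is the log-gamma polymer on a strip \cite{BCY}. Barraquand \cite{Bar} found a multipoint formula in the fan region, and explicit continuations were obtained in \cite{Bar,BW} for the one-point transform and the normalizing constant. We give a multipoint formula on the whole domain of convergence.

\subsection*{Outline of the paper}
The formulas are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Section \ref{sec:models} contains the two applications. Appendix \ref{sec:fan} derives the known fan-region identities in our normalization.

\section{Finite-dimensional Laplace transforms}\label{sec:results}
We write $[a]_n=a(a+1)\cdots(a+n-1)$ and $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$. Vertical lines are oriented upwards. For $\vp=(p_1,p_2,p_3)\in\C^3$ and $\re(w+p_i)>0$, $i=1,2,3$, define
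\begin{equation}\label{eq:S}
S_{\vp}(w):=\sum_{n=0}^\infty\frac{[p_1+p_2]_n\,[w+1-p_3]_n}{[w+p_1]_{n+1}\,[w+p_2]_{n+1}}.
\end{equation}
The series converges absolutely by Lemma \ref{lem:bound}. We shall use it with the triples
\[
\vp_k(w):=\Big(\frac{c_k}2+w,\ \frac{c_k}2-w,\ v_{k+1}\Big),\qquad k=1,\dots,d-1.
\]
We call $\vR=(R_1,\dots,R_d)\in[0,\infty)^d$ \emph{admissible} if
\begin{equation}\label{eq:R}
R_1>-\re u_1,\qquad R_k>-\re v_k\quad(k\le d),\qquad R_{k+1}>R_k-\tfrac12\re c_k\quad(k<d).
\end{equation}
For example, $R_k=k\rho$ is admissible for all large $\rho$. The symbol $\int_{\vR}$ denotes integration over $w_k\in R_k+\ii\R$, $k=1,\dots,d$, and
\[
\mu_{\vx}(\dd\vw):=\prod_{k=1}^d2w_k\,e^{t_kw_k^2}\frac{\dd w_k}{2\pi\ii}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$, $L>0$ and $(u,v,\vc)\in\C^{d+2}$. For every admissible $\vR$ and every real $\gamma>\max\{0,-\re u_1,-\re v_1\}$,
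\begin{equation}\label{eq:main}
\Psi_{u,v}(\vx,\vc)=\int_{\vR}\frac{\Gamma(\gamma+u_1)\Gamma(\gamma+v_1)}{\Gamma(\gamma\pm w_1)}\,S_{u_1,v_1,\gamma}(w_1)\prod_{k=1}^{d-1}S_{\vp_k(w_k)}(w_{k+1})\ \mu_{\vx}(\dd\vw).
\end{equation}
The integral converges absolutely, and locally uniformly in $(u,v,\vc)$.
\end{theorem}

\begin{remark}
Imaginary $\vc$ gives the characteristic function. All joint moments are obtained by differentiating under the integral sign at $\vc=0$. The resonances $u+v\in\Z_{\le0}$ and $c_k\in\Z_{\le0}$ excluded in \eqref{eq:res} make the formula simpler, since the corresponding series \eqref{eq:S} terminates.
\end{remark}

\subsection{An integrand of product form}
Set
\[
G_p(w):=\frac{\Gamma(w+p)}{\Gamma(w+1-p)}.
\]

\begin{theorem}\label{thm:product}
Let $(u,v,\vc)\in\C^{d+2}$, and suppose that none of $u+v,c_1,\dots,c_{d-1}$ is a positive integer. Choose an admissible $\vR$ with $R_k+\re v_k\notin\Z$ for $k<d$. Then
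\begin{multline}\label{eq:product}
\Psi_{u,v}(\vx,\vc)=\Gamma(1-u-v)\prod_{k=1}^{d-1}\Gamma(1-c_k)\int_{\vR}G_{u_1}(w_1)\,G_{v_d}(w_d)\\
\times\prod_{k=1}^{d-1}G_{c_k/2+w_k}(w_{k+1})\,G_{c_k/2-w_k}(w_{k+1})\frac{\sin\pi(w_{k+1}+v_{k+1}+c_k)}{\sin\pi(w_k+v_k)}\ \mu_{\vx}(\dd\vw),
\end{multline}
and the integral converges absolutely.
\end{theorem}

\subsection{Auxiliary measures}
Let $\vp=(p_i)$ be a pair or a triple of complex numbers, and put
\[
W_{\vp}(w):=\frac{\prod_i\Gamma(p_i\pm w)}{\Gamma(\pm2w)\prod_{i<l}\Gamma(p_i+p_l)}.
\]
We call $\vp$ \emph{regular} if $\re p_i\notin\Z_{\le0}$ for all $i$, and $p_i-p_l\notin\Z$ whenever $i\ne l$ and $\re p_i,\re p_l<0$. For regular $\vp$ we define a complex measure $\nu_{\vp}$ on $\C$ by
\begin{equation}\label{eq:nu}
\int h\,\dd\nu_{\vp}:=\int_0^\infty h(\ii\tau)W_{\vp}(\ii\tau)\frac{\dd\tau}{2\pi}+\sum_i\ \sum_{0\le j<-\re p_i}m_{i,j}(\vp)\,h(p_i+j),
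\end{equation}
where
\begin{equation}\label{eq:mass}
m_{i,j}(\vp):=\frac{-2(p_i+j)}{j!\,\Gamma(1-2p_i-j)}\cdot\frac{\prod_{l\ne i}[p_i+p_l]_j\,\Gamma(p_l-p_i-j)}{\prod_{l<l';\ l,l'\ne i}\Gamma(p_l+p_{l'})}.
\end{equation}
The last product is empty for a pair. In the variable $y=-4w^2$, these are the continuous dual Hahn marginals and kernels used in \cite{HW}. We also need the rational weights
\begin{equation}\label{eq:q}
q_{j,i}(c,b):=(-1)^{j-i}\binom ji\frac{2(b+i)\,[2b+c+j]_i\,[c]_{j-i}}{[2b+i]_{j+1}},\qquad0\le i\le j.
\end{equation}

\subsection{Path decomposition}
A \emph{path} $\vr$ is a sequence of $d$ choices. At the first step we choose one component of $\nu_{u_1,v_1}$: either the continuous part, in which case $w_1=\ii\tau_1$, or one of the atoms. At step $k+1$ we choose a component of $\nu_{\vp_k(w_k)}$ in the same way. The weight of a step is the corresponding density or mass in \eqref{eq:nu}.

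An atom $w_k=v_k+j$ attached to the last parameter is called a \emph{$v$-atom}, and it is followed by a different rule. The next step goes to one of the points $w_{k+1}=v_{k+1}+i$, $0\le i\le j$, with weight $q_{j,i}(c_k,v_{k+1})$. This point is again regarded as a $v$-atom.

The first $k$ choices determine $\re w_k$, and hence the choices available next. So there are finitely many paths. Let $H_{\vr}$ be the integral of $\exp(\sum_kt_kw_k^2)$ times the product of the $d$ weights, taken over the variables $\tau_k>0$ of the continuous steps. Finally, set
\begin{equation}\label{eq:a}
a_0:=u_1,\qquad a_k:=c_k/2\quad(0<k<d),\qquad a_d:=v_d,
\end{equation}
so that $a_0+\dots+a_d=u+v$ and $v_k=a_k+\dots+a_d$.

\begin{theorem}\label{thm:path}
Assume one of the following.
\begin{enumerate}[(a)]
\item $\re c_k>0$ for $k<d$, and the pairs $(u_k,v_k)$, $k\le d$, are regular.
\item No signed sum $\pm a_l\pm a_{l+1}\pm\dots\pm a_m$ with $0\le l\le m\le d$ has real part in $\frac12\Z$, except possibly the two sums $\pm(a_0+\dots+a_d)$.
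\end{enumerate}
Then every $H_{\vr}$ is well defined and absolutely convergent, and
\[
\Psi_{u,v}(\vx,\vc)=\sum_{\vr}H_{\vr}.
\]
In case (a), the paths are as follows. For some $0\le\ell\le m\le d$, we have $w_k=u_k+r_k$ for $k\le\ell$, the steps $\ell<k\le m$ are continuous, and $w_k=v_k+r_k$ for $k>m$. The integers $r_k\ge0$ satisfy
\[
r_1\le\dots\le r_\ell<-\re u_\ell,\qquad -\re v_{m+1}>r_{m+1}\ge\dots\ge r_d .
\]
\end{theorem}

Case (a) contains Theorem 2.1 and Proposition 2.7 of \cite{HW}. For real parameters, a residue expansion in this case is also given in \cite[Propositions 8.8 and S13.5]{GMWYZ}. Case (b) imposes no sign condition: for each $(u,v)\in\C^2$, it holds for all $\vc\in\C^d$ outside a locally finite union of real hyperplanes. When $\re c_k<0$, a new kind of step appears, namely a deterministic shift $w_{k+1}=c_k/2\pm w_k+j$ of a continuous variable.

\begin{remark}
Unlike Theorem \ref{thm:main}, a representation by such measures must have exceptions. At $u=v=-1/2$, the ratio of Gamma functions in \eqref{eq:K} is $(w^2-1/4)^{-2}$, and $K_{u,v}=Le^{L/4}$. As a function of $L>0$, this is not the Laplace transform of a complex measure on the real line, since it is unbounded on vertical lines.
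\end{remark}

\section{Proofs for the finite-dimensional Laplace transforms}\label{sec:proofs}
The function $\Psi_{u,v}(\vx,\vc)$ is entire in $(u,v,\vc)$. Indeed, the integrand in \eqref{eq:Psi} is entire, and on compact sets of parameters it is bounded by the integrable variable $C\exp(C\sup_x|\omega_x|)$. We also use two consequences of Stirling's formula without further comment. In any vertical strip, $|1/\Gamma(z)|\le Ce^{C|\im z|}$, and $\Gamma(z)$ is bounded if $z$ stays away from the poles.

\subsection{Two technical lemmas}
\begin{lemma}\label{lem:bound}
The function $S_{\vp}(w)$ is jointly holomorphic on the set where $\re(w+p_i)>0$ for all $i$. Given $M,\delta>0$, there is $C$ such that
\[
|S_{\vp}(w)|\le C\big(1+|w|+|p_1|+|p_2|+|p_3|\big)^C\,e^{\pi|\im(p_1+p_2)|+\pi|\im p_3|}
\]
whenever $|\re w|,|\re p_i|\le M$ and $\re(w+p_i)\ge\delta$ for all $i$.
\end{lemma}
\begin{proof}
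Let $\Pi_n(y):=\prod_{j=1}^n(1+y^2/j^2)^{1/2}$. The function $\log\Pi_n$ is even and vanishes at $0$. For $y>0$, its derivative $\sum_{j\le n}y/(j^2+y^2)$ lies in $[0,\pi/2]$. We claim that, for $z=x+\ii y$ with $x$ bounded,
\begin{align*}
|[z]_n|&\le C(1+|y|)^C\,n!\,(n+1)^{x-1}\,\Pi_n(y),\\
|[z]_{n+1}|&\ge C^{-1}(1+|y|)^{-C}\,n!\,(n+1)^{x}\,\Pi_n(y)\qquad\text{if }x\ge\delta.
\end{align*}
Fix an integer $J>|x|+1$. The factors $|z+j|$ with $j<J$ are at most $2J+|y|$, and they are at least $\delta$ if $x\ge\delta$. For $j\ge J$, write $|z+j|=(x+j)(1+y^2/(x+j)^2)^{1/2}$. The product $\prod_{j=J}^n(x+j)$ is comparable to $n!(n+1)^x$. Since $j-J+1\le x+j\le j+J$, the product of the square roots is comparable to $\Pi_n(y)$ up to a factor $(1+|y|)^{2J}$. This proves the claim.

Therefore the $n$-th term of \eqref{eq:S} is at most
\[
C\big(1+|w|+|p_1|+|p_2|+|p_3|\big)^C(n+1)^{-1-\re(w+p_3)}\,\frac{\Pi_n(\im(p_1+p_2))\,\Pi_n(\im(w-p_3))}{\Pi_n(\im(w+p_1))\,\Pi_n(\im(w+p_2))}.
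\]
By the triangle inequality,
\[
\max_{i=1,2}|\im(w+p_i)|\ge|\im(w-p_3)|-|\im p_3|-\tfrac12|\im(p_1+p_2)|.
\]
By the properties of $\log\Pi_n$, the last fraction is at most $e^{\pi|\im(p_1+p_2)|+\pi|\im p_3|}$. Summing over $n$ gives the bound and locally uniform convergence.
\end{proof}

We now split the weight $W_{\vp}$ in two ways. If no $p_i+p_l$ with $i<l$ is a positive integer, define
\begin{align*}
g_{p_1,p_2}(w)&:=2w\,\Gamma(1-p_1-p_2)\,G_{p_1}(w)G_{p_2}(w),\\
g_{p_1,p_2,p_3}(w)&:=2w\,\frac{\sin\pi(w+p_1+p_2+p_3)}\pi\prod_{i<l}\Gamma(1-p_i-p_l)\prod_{i=1}^3G_{p_i}(w).
\end{align*}

\begin{lemma}\label{lem:split}
\begin{enumerate}[(i)]
\item For pairs and triples, $g_{\vp}(w)+g_{\vp}(-w)=W_{\vp}(w)$ as meromorphic functions of $w$.
\item For a triple with $\re p_i>0$ for all $i$, and for $w\in\ii\R$,
\[
2w\big(S_{\vp}(w)-S_{\vp}(-w)\big)=W_{\vp}(w).
\]
\end{enumerate}
\end{lemma}
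\begin{proof}
(i) Write $\mathsf s(z)=\sin\pi z$. The reflection formula gives
\[
G_p(w)=\Gamma(p\pm w)\frac{\mathsf s(p-w)}\pi,\qquad\frac1{\Gamma(\pm2w)}=-\frac{2w\,\mathsf s(2w)}\pi,\qquad\Gamma(1-z)\frac{\mathsf s(z)}\pi=\frac1{\Gamma(z)}.
\]
With $\sigma=p_1+p_2+p_3$, the two assertions thus reduce to
\begin{align*}
\mathsf s(p_1-w)\,\mathsf s(p_2-w)-\mathsf s(p_1+w)\,\mathsf s(p_2+w)&=-\mathsf s(2w)\,\mathsf s(p_1+p_2),\\
\mathsf s(\sigma+w)\prod_{i=1}^3\mathsf s(p_i-w)-\mathsf s(\sigma-w)\prod_{i=1}^3\mathsf s(p_i+w)&=-\mathsf s(2w)\prod_{i<l}\mathsf s(p_i+p_l).
\end{align*}
Each left side is an odd trigonometric polynomial in $2\pi w$. In the second identity, both products contain $e^{\pm4\pi\ii w}$ with coefficient $-1/16$, so these terms cancel. Hence each left side is a multiple of $\mathsf s(2w)$. Setting $w=p_1$ determines the multiple.

(ii) Both sides are holomorphic in $\vp$, so we may assume $0<p_i<1/2$. Put $a=p_1+w$ and $b=p_2-w$. The incomplete beta function has the expansion
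\[
B_x(a,b)=x^a(1-x)^b\sum_{n\ge0}\frac{[a+b]_n}{[a]_{n+1}}x^n
\]
by \cite[(8.17.8)]{DLMF}. Since $B_x(a,b)+B_{1-x}(b,a)=B(a,b)$, we have for $0<x<1$
\[
\sum_{n\ge0}\frac{[a+b]_n}{[a]_{n+1}}x^n+\sum_{n\ge0}\frac{[a+b]_n}{[b]_{n+1}}(1-x)^n=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}x^{-a}(1-x)^{-b}.
\]
Multiply by
\[
\frac{\Gamma(p_2+w)}{\Gamma(1-p_3+w)\Gamma(p_2+p_3)}\,x^{w-p_3}(1-x)^{p_2+p_3-1}
\]
and integrate over $(0,1)$. We may integrate term by term, because the integrals of the absolute values are $O(n^{-1-p_3})$ in the first series and $O(n^{p_1+p_3-2})$ in the second. Evaluating the beta integrals and multiplying by $2w$ gives
\begin{equation}\label{eq:three}
2wS_{\vp}(w)+2w\sum_{n\ge0}\frac{[p_1+p_2]_n[p_2+p_3]_n}{[p_2+w]_{n+1}[p_2-w]_{n+1}}=\frac{\Gamma(p_2\pm w)}{\Gamma(p_1+p_2)\Gamma(p_2+p_3)}\,g_{p_1,p_3}(w).
\end{equation}
The second term on the left is odd in $w$. Add \eqref{eq:three} at $w$ and at $-w$, and apply (i) to the pair $(p_1,p_3)$.
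\end{proof}

\subsection{One integration}
Let $\cH$ be the space of even entire functions $h$ such that, in each vertical strip, $|h(w)|\le Ce^{-\epsilon(\im w)^2}$ for some $C,\epsilon>0$. For $h\in\cH$ and $\vp\in\C^3$, define
\begin{equation}\label{eq:L3}
\cL_{\vp}[h]:=\int_{R+\ii\R}2w\,S_{\vp}(w)h(w)\frac{\dd w}{2\pi\ii},\qquad R>\max_i(-\re p_i).
\end{equation}
By Lemma \ref{lem:bound} and Cauchy's theorem, this does not depend on $R$, and it is an entire function of $\vp$. If all $\re p_i>0$, we can take $R=0$ and combine $w$ with $-w$. Lemma \ref{lem:split}(ii) then gives
\begin{equation}\label{eq:Lfan}
\cL_{\vp}[h]=\int_0^\infty h(\ii\tau)W_{\vp}(\ii\tau)\frac{\dd\tau}{2\pi}.
\end{equation}
For a pair, choose a real $\gamma>\max\{0,-\re p_1,-\re p_2\}$ and define
\begin{equation}\label{eq:L2}
\cL_{p_1,p_2}[h]:=\Gamma(\gamma+p_1)\Gamma(\gamma+p_2)\,\cL_{p_1,p_2,\gamma}\Big[\frac{h(\cdot)}{\Gamma(\gamma\pm\cdot)}\Big].
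\end{equation}
If $\re p_1,\re p_2>0$, the Gamma factors involving $\gamma$ cancel, and \eqref{eq:Lfan} holds for the pair. By the identity theorem, \eqref{eq:L2} does not depend on $\gamma$. It therefore defines an entire function of $(p_1,p_2)$.

\begin{lemma}\label{lem:forms}
Let $h\in\cH$, and let $\vp$ be a pair or a triple.
\begin{enumerate}[(i)]
\item If no $p_i+p_l$ with $i<l$ is a positive integer, and $R>\max_i(-\re p_i)$, then
\[
\cL_{\vp}[h]=\int_{R+\ii\R}g_{\vp}(w)h(w)\frac{\dd w}{2\pi\ii}.
\]
\item If $\vp$ is regular, then $\cL_{\vp}[h]=\int h\,\dd\nu_{\vp}$.
\item If $j\in\Z_{\ge0}$, $b,c\in\C$, and the denominators in \eqref{eq:q} are nonzero, then
\[
\cL_{b+c+j,\,-b-j,\,b}[h]=\sum_{i=0}^jq_{j,i}(c,b)\,h(b+i).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The right side does not depend on $R$. It is holomorphic on the connected set of allowed $\vp$. For small positive $p_i$ we take $R=0$, and Lemma \ref{lem:split}(i) shows that it equals \eqref{eq:Lfan}. The identity theorem applies.

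(ii) The regular $\vp$ form an open set on which both sides are continuous. So we may assume that none of the numbers $2p_i$ and $p_i\pm p_l$, $i\ne l$, is an integer. In (i), move the contour from a large $R$ to $\ii\R$. The integral over $\ii\R$ gives the first term of \eqref{eq:nu}, by Lemma \ref{lem:split}(i).

We cross simple poles at $w=-p_i-j$ with $0\le j<-\re p_i$. The function $g_{\vp}(-w)$ is holomorphic at these points, so $g_{\vp}$ has the same residues as $W_{\vp}$. The residue of $W_{\vp}$ equals $m_{i,j}(\vp)$, since
\[
\frac{(-1)^j}{j!}\,\frac{\Gamma(2p_i+j)}{\Gamma(\pm(2p_i+2j))}=\frac{-2(p_i+j)}{j!\,\Gamma(1-2p_i-j)},\qquad\frac{\Gamma(p_l+p_i+j)}{\Gamma(p_l+p_i)}=[p_i+p_l]_j.
\]
Finally, $h(-p_i-j)=h(p_i+j)$.

(iii) Both sides are meromorphic in $(b,c)$. So we may take a noninteger $b<-j$ and $c>-b$. The triple is then regular, and only $p_3=b$ has negative real part. Since $p_2+p_3=-j$, the factor $1/\Gamma(p_2+p_3)$ makes the density vanish. By \eqref{eq:mass},
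\[
m_{3,i}=\frac{-2(b+i)\,[2b+c+j]_i\,[-j]_i}{i!}\cdot\frac{\Gamma(c+j-i)}{\Gamma(c)}\cdot\frac{\Gamma(-2b-j-i)}{\Gamma(1-2b-i)}.
\]
This vanishes for $i>j$ and equals $q_{j,i}(c,b)$ for $i\le j$.
\end{proof}

\subsection{Iteration}
Define $f_d:=1$ and, for $k=d,d-1,\dots,1$,
\[
h_k(w):=e^{t_kw^2}f_k(w),\qquad f_{k-1}(w):=\cL_{\vp_{k-1}(w)}[h_k]\quad(k\ge2).
\]
We check that every $h_k$ belongs to $\cH$. Suppose $h_{k+1}\in\cH$. Then $f_k$ is entire. It is even, because $S_{\vp}$ is symmetric in $p_1$ and $p_2$. For $w$ in a vertical strip, one line $R+\ii\R$ can be used in \eqref{eq:L3}. For the triple $\vp_k(w)$, the quantities $p_1+p_2=c_k$ and $p_3=v_{k+1}$ do not depend on $w$. So Lemma \ref{lem:bound} shows that $f_k$ grows at most polynomially in the strip, and $h_k\in\cH$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:R}, each series in \eqref{eq:main} is evaluated in the domain of Lemma \ref{lem:bound}. Apart from the Gaussian factors, the integrand is therefore bounded by $C\exp(C\sum_k|\im w_k|)$, locally uniformly in $(u,v,\vc)$. Thus the integral converges absolutely. It is holomorphic on the open set of parameters for which the given $\vR$ and $\gamma$ are allowed.

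Integrating over $w_d,\dots,w_1$ in this order shows that the integral equals $\cL_{u_1,v_1}[h_1]$, which depends on neither $\vR$ nor $\gamma$. Every parameter point admits some $\vR$ and $\gamma$, so $\cL_{u_1,v_1}[h_1]$ is an entire function of $(u,v,\vc)$.

Now let the parameters be real with $u_1,v_d,c_1,\dots,c_{d-1}>0$. Then \eqref{eq:Lfan} applies at every step, and Lemma \ref{lem:fan} gives
\begin{equation}\label{eq:iter}
\Psi_{u,v}(\vx,\vc)=\cL_{u_1,v_1}[h_1].
\end{equation}
These parameters form a nonempty open subset of $\R^{d+2}$. Both sides of \eqref{eq:iter} are entire, so it holds on $\C^{d+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By \eqref{eq:iter} and Lemma \ref{lem:forms}(i),
\[
\Psi_{u,v}(\vx,\vc)=\Gamma(1-u-v)\int_{R_1+\ii\R}G_{u_1}(w)\,G_{v_1}(w)f_1(w)\,2we^{t_1w^2}\frac{\dd w}{2\pi\ii}.
\]
The pairwise sums of the entries of $\vp_k(w)$ are $c_k$ and $v_k\pm w$, and their total is $c_k+v_{k+1}$. So Lemma \ref{lem:forms}(i) applies to $f_k(w)$ for almost every $w\in R_k+\ii\R$. Moreover,
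\[
G_{v_k}(w)\,\Gamma(1-v_k\pm w)=\frac\pi{\sin\pi(w+v_k)}.
\]
It follows that
\begin{multline*}
G_{v_k}(w)f_k(w)=\Gamma(1-c_k)\int_{R_{k+1}+\ii\R}G_{c_k/2+w}(z)\,G_{c_k/2-w}(z)\frac{\sin\pi(z+v_{k+1}+c_k)}{\sin\pi(w+v_k)}\\
\times G_{v_{k+1}}(z)f_{k+1}(z)\,2ze^{t_{k+1}z^2}\frac{\dd z}{2\pi\ii}.
\end{multline*}
Substituting this for $k=1,\dots,d-1$ gives \eqref{eq:product} as an iterated integral. We have $|\sin\pi(w_k+v_k)|\ge|\sin\pi(R_k+\re v_k)|>0$, and the other non-Gaussian factors grow at most exponentially. So the integral converges absolutely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
In both cases the pair $(u_1,v_1)$ is regular. We first show that $\vp_k(w_k)$ is regular whenever $w_k$ is a point of a path and is not a $v$-atom. We also show that the weights \eqref{eq:q} are finite after a $v$-atom.

Assume (a). If $w_k\in\ii\R$, then the first two entries of $\vp_k(w_k)$ have positive real parts. The triple is regular, and all its atoms are $v$-atoms. If $w_k=u_k+r$ with $\re w_k<0$, then
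\[
\vp_k(w_k)=(u_{k+1}+r,\ c_k/2-w_k,\ v_{k+1}).
\]
The middle entry has positive real part, so regularity follows from that of $(u_{k+1},v_{k+1})$. The atoms are $v$-atoms or points $u_{k+1}+r'$ with $r\le r'<-\re u_{k+1}$. If $w_k=v_k+j$ with $\re w_k<0$, then $\re v_{k+1}+j<0$. So the denominators in \eqref{eq:q} are nonzero, and the next point again has negative real part. This also proves the description of the paths.

Assume (b). By induction, if $w_k$ is an atom but not a $v$-atom, then
\[
\re w_k\in\Z+\re(a_{k-1}\pm a_{k-2}\pm\dots\pm a_l)
\]
for some $l<k$ and some choice of signs. For a continuous step, $\re w_k=0$. Consider the numbers $a_k\pm w_k$, $v_{k+1}$ and $a_k\pm w_k-v_{k+1}$. Modulo $\Z$, their real parts are those of signed sums covered by (b), so they are not integers. The remaining difference of entries is $2w_k$. Its real part is not an integer if $w_k$ is an atom, and $2w_k=2\ii\tau_k\notin\Z$ otherwise. Hence $\vp_k(w_k)$ is regular. The denominators in \eqref{eq:q} are nonzero because $2\re v_{k+1}\notin\Z$.

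Next we prove absolute convergence. Fix a path. In its weights, each Gamma function in a numerator has either a constant argument that is not a pole, or a constant real part outside $\Z_{\le0}$, with one exception. The exception is the factor $\Gamma(\mp2\ii\tau_k-j)$ in the mass of an atom $c_k/2\pm\ii\tau_k+j$. It is $O(1+1/\tau_k)$, and it occurs at most once for each continuous step $k$. The weight of that step contains $|\Gamma(2\ii\tau_k)|^{-2}$, which is $O(\tau_k^2)$ near $0$. So the product of the weights is at most $C\exp(C\sum\tau_k)$. Also $|\exp(\sum t_kw_k^2)|\le C\exp(-\sum t_k\tau_k^2)$, where the sums involving $\tau_k$ run over the continuous steps. Thus $H_{\vr}$ converges absolutely.

Finally, expand \eqref{eq:iter} by Lemma \ref{lem:forms}(ii). Then expand each $f_k(w_k)$ in turn, using part (ii) of that lemma if $w_k$ is not a $v$-atom and part (iii) if it is. Part (iii) applies because
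\[
\vp_k(v_k+j)=(v_{k+1}+c_k+j,\ -v_{k+1}-j,\ v_{k+1}).
\]
The result is $\sum_{\vr}H_{\vr}$.
\end{proof}

\section{Two related models}\label{sec:models}

\subsection{The open KPZ fixed point}
The stationary measure proposed in \cite{BLD} for the open KPZ fixed point is obtained by replacing \eqref{eq:RN} with a density proportional to $\exp(-2v\omega_L+2(u+v)\min_x\omega_x)$. In the shock region, Wang and Yang \cite{WY} obtained it as a limit of exclusion processes, and they identified the limit by an indirect argument. A direct link between an explicit Laplace transform and this density was anticipated in \cite[Remark 1.2]{HW}. The following gives such a link for all parameters.

\begin{proposition}
For all $(u,v,\vc)\in\C^{d+2}$ and every admissible $\vR$,
\begin{multline*}
\E\exp\Big(-\sum_{k=1}^dc_k\omega_{x_k}-2v\omega_L+2(u+v)\min_{x\in[0,L]}\omega_x\Big)\\
=\int_{\vR}\frac1{(w_1+u_1)\prod_{k=1}^d(w_k+v_k)}\prod_{k=1}^{d-1}\frac{w_{k+1}+v_{k+1}+c_k}{(w_{k+1}+c_k/2)^2-w_k^2}\ \mu_{\vx}(\dd\vw).
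\end{multline*}
\end{proposition}
\begin{proof}
For small $\epsilon>0$, Theorem \ref{thm:product} applies to the parameters $(\epsilon u,\epsilon v,\epsilon\vc)$, the points $x_k/\epsilon^2$ and the lines $\epsilon R_k+\ii\R$. By Brownian scaling, the left side of \eqref{eq:product} is
\[
\E\exp\Big(-\sum_kc_k\omega_{x_k}-2v\omega_L-(u+v)\Lambda_\epsilon\Big),\qquad\Lambda_\epsilon:=\epsilon\log\Big(\epsilon^{-2}\int_0^Le^{-2\omega_x/\epsilon}\dd x\Big).
\]
We have $\Lambda_\epsilon\to-2\min\omega$ and $|\Lambda_\epsilon|\le2\sup|\omega|+C$. So this converges to the stated expectation.

On the right side, substitute $\epsilon w_k$ for $w_k$. The measure produces a factor $\epsilon^{2d}$, which we distribute among the $2d$ functions $G$. Then
\[
\epsilon\,G_{\epsilon p}(\epsilon w)=\frac{\Gamma(1+\epsilon(w+p))}{(w+p)\,\Gamma(1+\epsilon(w-p))}\longrightarrow\frac1{w+p}.
\]
Each ratio of sines tends to the ratio of their arguments, and the prefactor tends to $1$. For small $\epsilon$ we have $|\sin\pi\epsilon(w_k+v_k)|\ge2\epsilon(R_k+\re v_k)$. Hence all these factors are bounded by $C\exp(C\sum_k|\im w_k|)$, uniformly in $\epsilon$. Dominated convergence completes the proof.
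\end{proof}

\subsection{The log-gamma polymer on a strip}
Let the strip have width $d\ge2$, bulk parameter $\alpha>0$ and boundary parameters $u,v>-\alpha$. For $z,z'\in(0,\infty)^d$, put
\[
D_k:=z_1\cdots z_k\,z'_{k+2}\cdots z'_d,\qquad D:=D_0+\dots+D_{d-1}.
\]
With $s_k=c_k+\dots+c_d$ as before, define
\begin{equation}\label{eq:Z}
Z_{u,v}(\vc):=\int_{(0,\infty)^{2d}}D^{-(u+v)}\prod_{k=1}^dz_k^{\alpha+v+s_k-1}(z_k')^{\alpha+u-1}e^{-z_k-z_k'}\,\dd z_k\,\dd z_k'.
\end{equation}
Let $(z,z')$ have density proportional to the integrand at $\vc=0$. By \cite[Theorem 1.6]{BCY}, in the form given in \cite[Section 1.1]{BW}, the stationary measure is the law of $\mathsf h_k=-\log(z_1\cdots z_k)$, $k\le d$. Thus
\[
\E\exp\Big(-\sum_{k=1}^dc_k\mathsf h_k\Big)=\frac{Z_{u,v}(\vc)}{Z_{u,v}(0)}.
\]
Set $\beta_k:=\alpha+s_k/2$. For fixed $s_1,\dots,s_{d-1}$, the integral \eqref{eq:Z} depends on $s_d$ only through the factor $\Gamma(\alpha+v+s_d)$. So the assumption $\re\beta_d>0$ below loses no generality.

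\begin{theorem}\label{thm:LG}
The integral \eqref{eq:Z} converges absolutely if and only if
\begin{equation}\label{eq:dom}
\re(\alpha+v+s_k)>0\quad(k\le d),\qquad\re\beta_k>0\quad(k<d).
\end{equation}
Assume \eqref{eq:dom} and $\re\beta_d>0$. Then there are admissible $\vR$ with $R_k<\re\beta_k$ for all $k$, and for each of them
\begin{equation}\label{eq:LG}
\frac{Z_{u,v}(\vc)}{\Gamma(1-u-v)}=\int_{\vR}G_{u_1}(w_1)G_{v_1}(w_1)\prod_{k=1}^{d-1}S_{\vp_k(w_k)}(w_{k+1})\prod_{k=1}^d2w_k\,\Gamma(\beta_k\pm w_k)\frac{\dd w_k}{2\pi\ii}.
\end{equation}
\end{theorem}
This determines $Z_{u,v}(\vc)$ directly in the whole shock region, and more generally whenever $u+v$ is not a positive integer. If $u+v=m$ is a positive integer, then $Z_{u,v}(\vc)$ is $(-1)^m/(m-1)!$ times the derivative in $u$ of the right side.

\begin{proof}
For the question of convergence we may take $\vc$ real. Suppose \eqref{eq:dom} holds. If $u+v\le0$, then $D^{-(u+v)}\le C\sum_kD_k^{-(u+v)}$, which leads to convergent Gamma integrals. If $u+v>0$, take $\kappa=\min\{u+v,\alpha+u-\epsilon\}$ with $\epsilon>0$ small, and use
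\[
D^{-(u+v)}\le D_0^{-\kappa}D_{d-1}^{\kappa-u-v}.
\]
The resulting Gamma integrals have parameters $\alpha+u$, $\alpha+v+s_d$, $\alpha+u-\kappa$, and $\alpha-u+s_k+\kappa$ for $k<d$. All of these are positive.

Conversely, restrict the integral to $z_k<1$, with all other variables in $[1,2]$. There $D\asymp1$, so convergence forces $\alpha+v+s_k>0$. For $k<d$, restrict instead to $z_k<1$ and $z_k\le z'_{k+1}\le2z_k$, with the others in $[1,2]$. Each $D_j$ contains exactly one of $z_k$ and $z'_{k+1}$, so $D\asymp z_k$. Convergence then forces $2\alpha+s_k>0$.

Now allow complex $u,v$. Let $U\subset\C^{d+2}$ be the convex open set on which $\alpha+u$, $\alpha+v+s_k$ and $\beta_k$, $k\le d$, have positive real parts. The bounds above show that $Z$ is holomorphic on $U$. At any point of $U$, the choice $R_k=\re\beta_k-\epsilon_k$ with small $\epsilon_1>\dots>\epsilon_d>0$ is admissible. This follows from
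\[
\beta_1+u_1=\alpha+u,\qquad\beta_k+v_k=\alpha+v+s_k,\qquad\beta_k-\beta_{k+1}=c_k/2.
\]
By Lemma \ref{lem:bound} and Stirling's formula, the integrand in \eqref{eq:LG} is bounded by
\[
C\prod_k(1+|w_k|)^Ce^{-\pi|\im w_k|},
\]
locally uniformly in the parameters and in $\vR$. The allowed $\vR$ form a convex set. By Cauchy's theorem, the integral does not depend on $\vR$, and it defines a holomorphic function on $U$.

It remains to verify \eqref{eq:LG} at the real points of $U$ with $u_1,v_d,c_1,\dots,c_{d-1}>0$ and $u+v\notin\Z$. There we take $\vR=0$ and combine $w_k$ with $-w_k$ for each $k$. Since $S_{\vp_k(w_k)}$ is even in $w_k$, Lemma \ref{lem:split} turns \eqref{eq:LG} into the second identity of Lemma \ref{lem:fan}.
\end{proof}

\appendix
\section{The identities in the fan region}\label{sec:fan}
The following identities are known; see \cite{BLD,BKWW,BK} for the first and \cite{Bar,BW} for the second. We include a derivation to fix the normalization. For functions $\phi_1,\dots,\phi_d$ on $(0,\infty)$, put
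\[
I(\phi_1,\dots,\phi_d):=\int_{(0,\infty)^d}W_{u_1,v_1}(\ii\tau_1)\prod_{k=1}^{d-1}W_{\vp_k(\ii\tau_k)}(\ii\tau_{k+1})\prod_{k=1}^d\phi_k(\tau_k)\frac{\dd\tau_k}{2\pi}.
\]

\begin{lemma}\label{lem:fan}
Let the parameters be real, with $u_1,v_d,c_1,\dots,c_{d-1}>0$. Then
\[
\Psi_{u,v}(\vx,\vc)=I(\phi_1,\dots,\phi_d)\quad\text{with }\phi_k(\tau)=e^{-t_k\tau^2}.
\]
If also $\beta_1,\dots,\beta_d>0$, then
\[
Z_{u,v}(\vc)=I(\phi_1,\dots,\phi_d)\quad\text{with }\phi_k(\tau)=\Gamma(\beta_k\pm\ii\tau).
\]
\end{lemma}
\begin{proof}
Let $\psi_\tau(y):=2\mathsf K_{2\ii\tau}(2e^{y/2})$, where $\mathsf K$ is the modified Bessel function of the second kind. For $a>0$, formulas 6.561.16 and 6.576.4 of \cite{GR} read
\begin{equation}\label{eq:mellin}
\int_\R e^{ay}\psi_\tau(y)\dd y=\Gamma(a\pm\ii\tau),\qquad\int_\R e^{ay}\psi_\tau(y)\psi_{\tau'}(y)\dd y=\frac{\Gamma(a\pm\ii\tau\pm\ii\tau')}{\Gamma(2a)},
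\end{equation}
where the last numerator is a product of four factors. For $\phi(\tau)=O(e^{-\tau})$, define
\[
Q_\phi(y,y'):=\int_0^\infty\phi(\tau)\psi_\tau(y)\psi_\tau(y')\frac{\dd\tau}{2\pi|\Gamma(2\ii\tau)|^2}.
\]
Shifting the contour by $3\ii/2$ in $2\mathsf K_{2\ii\tau}(x)=\int_\R e^{-x\cosh r+2\ii\tau r}\dd r$ gives
\[
|\psi_\tau(y)|\le2e^{-3\tau}\,\mathsf K_0\big(2\cos(3/2)e^{y/2}\big).
\]
Also $|\Gamma(2\ii\tau)|^{-2}=O(\tau e^{2\pi\tau})$. So Fubini's theorem applies. With $a_k>0$ as in \eqref{eq:a}, the identities \eqref{eq:mellin} yield
\begin{equation}\label{eq:chain}
\int_{\R^{d+1}}\exp\Big(\sum_{k=0}^da_ky_k\Big)\prod_{k=1}^dQ_{\phi_k}(y_{k-1},y_k)\,\dd y_0\cdots\dd y_d=\Gamma(u+v)\,I(\phi_1,\dots,\phi_d),
\end{equation}
because the factors $\Gamma(v_k\pm\ii\tau_k)$ in $I$ telescope.

For the first identity, let $X=-2\omega$, a Brownian motion with generator $\partial_y^2$. When $\phi(\tau)=e^{-t\tau^2}$, the kernel $Q_\phi$ is the transition density at time $t$ of this process killed at rate $e^y$; see \cite[Section 4]{MY} or \cite{BK}. So the left side of \eqref{eq:chain} equals
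\[
\int_\R\E\exp\Big((u+v)y+\sum_{k=1}^da_kX_{x_k}-e^y\int_0^Le^{X_x}\dd x\Big)\dd y=\Gamma(u+v)\,\Psi_{u,v}(\vx,\vc).
\]

For the second identity, insert $\Gamma(u+v)D^{-(u+v)}=\int_0^\infty\lambda^{u+v-1}e^{-\lambda D}\dd\lambda$ in \eqref{eq:Z}. Replace $\lambda,z_1,\dots,z_d$ by the variables
\[
y_k=\log(\lambda z_1\cdots z_k\,z'_{k+1}\cdots z'_d),\qquad0\le k\le d.
\]
Then $z_k=z_k'e^{y_k-y_{k-1}}$ and $\lambda D_{k-1}=e^{y_{k-1}}/z_k'$. It follows that $\Gamma(u+v)Z_{u,v}(\vc)$ is the left side of \eqref{eq:chain} with $Q_{\phi_k}$ replaced by $\widetilde Q_{\beta_k}$, where
\[
\widetilde Q_\beta(y,y'):=\int_0^\infty(zz')^\beta e^{-z-z'-e^y/z'}\frac{\dd z'}{z'},\qquad z=z'e^{y'-y}.
\]
For $a,b>0$, three Gamma integrals give
\[
\iint e^{ay+by'}\widetilde Q_\beta(y,y')\,\dd y\,\dd y'=\Gamma(a+b)\Gamma(a+\beta)\Gamma(b+\beta).
\]
The kernel $Q_\phi$ with $\phi(\tau)=\Gamma(\beta\pm\ii\tau)$ has the same transform. This follows from \eqref{eq:mellin} and the continuous dual Hahn integral $\int_0^\infty W_{a,b,\beta}(\ii\tau)\dd\tau=2\pi$ \cite[(9.3.2)]{KLS}. By uniqueness of Laplace transforms, the two kernels agree almost everywhere, and \eqref{eq:chain} completes the proof.
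\end{proof}

\end{document}
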